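\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=80pt]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[subsubsection]{Theorem}
\newtheorem{lemma}[subsubsection]{Lemma}
\newtheorem{prop}[subsubsection]{Proposition}
\newtheorem{corollary}[subsubsection]{Corollary}
\newtheorem{MainTheorem}{Theorem}
\renewcommand{\theMainTheorem}{\Alph{MainTheorem}}

\renewcommand{\k}{\Bbbk}
\newcommand{\mN}{\mathbb{N}}
\newcommand{\mC}{\mathbb{C}}
\newcommand{\mH}{\mathbb{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\sD}{\mathsf{D}}
\newcommand{\sI}{\mathsf{I}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\sa}{\mathsf{a}}
\renewcommand{\sb}{\mathsf{b}}
\newcommand{\ev}{{\bar 0}}
\newcommand{\od}{{\bar 1}}
\newcommand{\godd}{\mathfrak{g}_{\bar 1}}
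\newcommand{\tor}{\mathrm{tor}}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Ber}{Ber}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}
\title[Fundamental theorems of super invariant theory]{The fundamental theorems of super invariant theory in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine exactly when the symmetric group spans the $GL(m|n)$-invariant endomorphisms of tensor superspace in odd characteristic $p$. It does so in every degree when $m+n<p$, which answers a question of Coulembier, Etingof, Kleshchev and Ostrik, and in that case we also find all relations. The endomorphism algebra has the same dimension as in characteristic zero when $m+n\le p$, but it can be larger when $m+n=p+1$.
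\end{abstract}

\maketitle

\section*{Introduction}

Let $\k$ be a field of characteristic $p>2$ and let $V=\k^{m|n}$. Permuting tensor factors with the Koszul sign rule gives algebra morphisms
$$\Phi^{(r)}_{m|n}\,:\,\k S_r\;\to\;\End_{GL(m|n)}(V^{\otimes r}).$$
A first fundamental theorem says when these are surjective, and a second fundamental theorem gives generators for their kernels. Both are known in characteristic zero \cite{BR,Se}, and in any characteristic if $mn=0$ \cite{dCP}. The other half of Schur--Weyl duality, which describes the centraliser of $S_r$, holds in general; see \cite{Ma}.

The closest earlier work is by Coulembier, Etingof, Kleshchev and Ostrik \cite{CEKO}. Their main theorem states that $\Phi^{(r)}_{m|n}$ is injective precisely for $r\le r_p(m,n)$, where
\begin{equation}\label{Erp}
r_p(m,n)+1\;=\;\min_{0\le u\le \min(m,n)}\bigl((m+1-u)(n+1-u)+pu\bigr).
\end{equation}
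(This is \cite[Theorem~2.1.4 and (2.3)]{CEKO} after a change of variable.) They deduce that surjectivity fails for $r_p(m,n)<r\le mn+m+n$. They prove that it holds in all degrees for $GL(1|1)$, and they ask whether it does so whenever $m+n<p$. To our knowledge, no other case with $mn\ne0$ has been settled positively. We answer the question and decide surjectivity for all values of the parameters (see \S\ref{SSFFT}).

\begin{MainTheorem}\label{TA}
Let $p>2$. The morphism $\Phi^{(r)}_{m|n}$ is surjective if and only if
$$mn=0,\qquad\text{or}\qquad m+n<p,\qquad\text{or}\qquad r\le r_p(m,n).$$
\end{MainTheorem}

For $m+n<p$ we also pass from the injectivity criterion to the whole kernel. Let $\sa,\sb\in\k S_{(m+1)(n+1)}$ be the row symmetriser and the column antisymmetriser of a tableau of rectangular shape $((n+1)^{m+1})$. We prove (see \S\ref{SSSFT}):

\begin{MainTheorem}\label{TB}
Let $m+n<p$ and $r\ge(m+1)(n+1)$. The kernel of $\Phi^{(r)}_{m|n}$ is the two-sided ideal of $\k S_r$ generated by $\sa\sb$ and $\sb\sa$. If $m+n<p-1$, either element generates it.
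\end{MainTheorem}

To repair the failure of surjectivity, \cite[Theorem~D]{CEKO} introduces a subalgebra $\Sigma^{(r)}_{m|n}$ of $\End_{GL(m|n)}(V^{\otimes r})$. It comes from a saturated integral lattice, and its dimension is that of the endomorphism algebra over $\mC$. It is proposed there to prove that the two algebras are equal, by showing that the dimension of the larger one is independent of $p$. This is carried out for $(m,n,p,r)=(2,1,3,5)$. We show that the proposal succeeds for $m+n\le p$, and that it fails immediately beyond this range (see \S\ref{SSFFT} and Section~\ref{SecJump}).

\begin{MainTheorem}\label{TC}
Let $m+n\le p$ and $r\in\mN$.
\begin{enumerate}
\item[{\rm (i)}] The algebra $\End_{GL(m|n)}(V^{\otimes r})$ has the same dimension as in characteristic zero, and hence equals $\Sigma^{(r)}_{m|n}$.
\item[{\rm (ii)}] The groups $\Ext^j_{GL(m|n)}(V^{\otimes r},V^{\otimes r})$ vanish for odd $j$. For $d>0$,
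$$\Ext^{2d}_{GL(m|n)}(V^{\otimes r},V^{\otimes r})\;\simeq\;\bigoplus_{\mu\vdash d,\ \mu_1\le\min(m,n)}\im\Phi^{(r)}_{m-\mu_1|n-\mu_1}.$$
\end{enumerate}
\end{MainTheorem}

\begin{MainTheorem}\label{TD}
Let $m+n=p+1$ with $m,n\ge2$, and let $r=mn+m+n-1$. Then
$$\dim_\k\End_{GL(m|n)}(V^{\otimes r})\;>\;r!\;=\;\dim_\mC\End_{GL(m|n)}\bigl((\mC^{m|n})^{\otimes r}\bigr).$$
\end{MainTheorem}

The smallest instance of Theorem~\ref{TD} is $GL(2|2)$ with $p=3$ and $r=7$.

The proofs regard $\Ext^\ast(V^{\otimes r},V^{\otimes r})$ as a module over the polynomial ring $H^\ast(GL(m|n),\k)$. Away from the origin of its spectrum, an explicit homotopy reduces everything to $GL(m-1|n-1)$. The part supported at the origin is controlled by its syzygies. We evaluate these on an auxiliary superspace $W$, where they vanish in high degree because certain Grassmannians of $W$ have small dimension. No information is lost if $W^{\otimes r}$ is faithful, and formula~\eqref{Erp} lets us take $W$ just small enough. The main theorem of \cite{CEKO} is thus an essential input.

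Several other ingredients are borrowed. The complex in \S\ref{SSComplex} is that of relative Lie superalgebra cohomology, as in \cite{BKN}. The passage to $GL(m-1|n-1)$ is a form of the Duflo--Serganova functor \cite{DS}. The weight argument in \S\ref{SSStrat} is modelled on \cite{Te,HL}. Computing syzygies on Grassmannians is the method of Kempf, Lascoux and Weyman \cite{We}, which was linked to super Grassmannians over $\mC$ by Sam and Snowden \cite{SS,Sa}.

Section~\ref{SecPrel} sets up the homological tools. Sections~\ref{SecTor} and~\ref{SecLoc} treat the origin and its complement. Theorems~\ref{TA}, \ref{TB} and~\ref{TC} are proved in Section~\ref{SecFund}, and Theorem~\ref{TD} in Section~\ref{SecJump}. Section~\ref{SecFurther} records what remains open.

\section{Preliminaries}\label{SecPrel}

\subsection{Tensor superspace}

\subsubsection{} Our statements are unaffected by field extensions and by interchanging $m$ and $n$. So we take $\k$ algebraically closed and $m\ge n$. From now on we also allow characteristic zero, denoted by $p=\infty$. Formula~\eqref{Erp} remains valid there, with only $u=0$ contributing.

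We write $G=GL(V)$, $G_\ev=GL(V_\ev)\times GL(V_\od)$ and $\mathfrak g=\mathfrak{gl}(V)$. Modules over supergroups are rational supermodules, and we suppress parity shifts.

\subsubsection{}\label{Facts} We use two further facts from \cite[Lemmas~1.1.1 and~5.3.1]{CEKO}. If $r\le r_p(m,n)$, then every indecomposable projective $\k S_r$-module is a direct summand of $V^{\otimes r}$. For all $r$, the algebra $\End_G(V^{\otimes r})$ is the double centraliser of $\k S_r$ acting on $V^{\otimes r}$.

\begin{lemma}\label{LEasy}
\begin{enumerate}
\item[{\rm (i)}] If $r\le r_p(m,n)$, then $\Phi^{(r)}_{m|n}$ is an isomorphism.
\item[{\rm (ii)}] If $r\ge1$ and $\Phi^{(r+1)}_{m|n}$ is surjective, then so is $\Phi^{(r)}_{m|n}$.
\end{enumerate}
\end{lemma}
\begin{proof}
In (i) the module $V^{\otimes r}$ is a generator, and generators have the double centraliser property. For (ii), take $f\in\End_G(V^{\otimes r})$ and let $\tau$ be the transposition $(r,r+1)$. Then $f$ is the partial supertrace of $(f\otimes1)\tau$ over the last factor. The partial supertrace of a permutation is a multiple of a permutation.
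\end{proof}

\subsection{Syzygies}

\subsubsection{} Let $\sD$ be the upward walled Brauer category in balanced degrees. Its objects are pairs $(I,J)$ of finite sets of equal size. A morphism $(I,J)\to(I',J')$ consists of injections $I\to I'$ and $J\to J'$ and a bijection between the complements of their images. A \emph{$\sD$-module} is a functor $F$ from $\sD$ to vector spaces. We put $F_r=F([r],[r])$, where $[r]=\{1,\dots,r\}$.

Two examples are $A$ and $X$, where $A(I,J)$ has the bijections $J\to I$ as a basis and
$$X(I,J)=V^{\otimes I}\otimes(V^\ast)^{\otimes J}.$$
Morphisms act on $X$ by inserting coevaluations. Thus $A_r=\k S_r$ and $X_r=\End_\k(V^{\otimes r})$. The $\Phi^{(r)}_{m|n}$ form a morphism $\Phi_{m|n}:A\to E:=X^G$.

\subsubsection{} A \emph{matching} is a subset $\nu\subset[r]\times[r]$ which projects injectively onto subsets $\nu_1,\nu_2$ of the two factors. The Koszul complex of $F$ is
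$$K_r(F)^{-i}=\bigoplus_{|\nu|=i}F([r]\setminus\nu_1,[r]\setminus\nu_2)\otimes{\textstyle\bigwedge^i}\k^\nu,\qquad 0\le i\le r.$$
Its differential is the alternating sum of the maps which remove a pair from $\nu$ and insert it by a morphism of $\sD$. Put $\Tor_i(F)_r=H^{-i}K_r(F)$. Then $\Tor_0(F)_r$ is the quotient of $F_r$ by the $\k S_r$-subbimodule generated by the image of $F_{r-1}$.

For $r>0$ the complex $K_r(A)$ is exact, as it is a sum, over $S_r$, of augmented chain complexes of simplices. For a complex $Q$ of $\sD$-modules, $K_r(Q)$ denotes the total complex.

\begin{lemma}\label{LNak}
Let $Q$ be a complex of $\sD$-modules with $H^j(Q_{r'})=0$ for all $j>0$ and $r'<r$. Then $H^j(Q_r)\simeq H^jK_r(Q)$ for $j>0$. Moreover, for $i=0,1$ the space $\Tor_i(H^0Q)_r$ is a subquotient of $H^{-i}K_r(Q)$.
\end{lemma}
\begin{proof}
The spectral sequence $\Tor_i(H^jQ)_r\Rightarrow H^{j-i}K_r(Q)$ has finitely many columns. By assumption its terms with $i,j>0$ vanish, and $\Tor_0(H^jQ)_r=H^j(Q_r)$ for $j>0$. So no differential enters or leaves the terms in question.
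\end{proof}

\subsection{Cohomology of the general linear supergroup}\label{SSComplex}

\subsubsection{} Let $\k[\godd]$ be the ordinary polynomial ring on the vector space $\godd$. For a $G$-module $Y$, let $C(Y)=(\k[\godd]\otimes Y)^{G_\ev}$ be the space of equivariant polynomial maps $g:\godd\to Y$. We grade it by polynomial degree and put
$$(dg)(x)=x\cdot g(x).$$
Then $d^2=0$, by equivariance and since $x^2\in\mathfrak g_\ev$ commutes with $x$. Define $c_i\in\k[\godd]$, of degree $2i$, by
$$\chi_x(u)=\det(u-x^2|_{V_\od})=\sum_{i=0}^n(-1)^ic_i(x)u^{n-i}.$$
The elements $c_1,\dots,c_n$ are algebraically independent, and $C(Y)$ is a dg module over $\Lambda=\k[c_1,\dots,c_n]$. Our main object is the complex of $\sD$-modules
$$M=C(X).$$

\subsubsection{}\label{Donkin} By Donkin's theorem \cite{Do}, the invariants of representations of a quiver are generated by the coefficients of the characteristic polynomials of oriented cycles. This gives $C(\k)=\Lambda$. Now record vectors and covectors as arrows from and to an extra vertex of dimension one. It follows that $M_r$ is spanned over $\Lambda$ by the maps
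\begin{equation}\label{Ewords}
x\mapsto\sigma\circ(x^{k_1}\pi_1\otimes\dots\otimes x^{k_r}\pi_r),
\end{equation}
where $\sigma\in S_r$, $k_i\in\mN$, and each $\pi_i$ is the projection onto $V_\ev$ or onto $V_\od$.

\begin{lemma}\label{LRes}
The complex of $G$-modules $\sI=C(\k[G])$ is a resolution of $\k$. If $Y$ has a good filtration over $G_\ev$, then $R\Gamma(G,\sI^j\otimes Y)=C(Y)^j$ for each $j$. Hence $C(Y)$ computes $H^\ast(G,Y)$.
\end{lemma}
\begin{proof}
We form $C(\k[G])$ using one regular action, and let $G$ act by the other. Filter $\k[G]$ by powers of the ideal generated by the odd elements. The associated graded complex of $\sI$ is the Koszul resolution $\bigwedge\godd^\ast\otimes\k[\godd]$ of $\k$.

The term $\sI^j$ is induced from the $G_\ev$-module $\k[\godd]_j$, and induction from $G_\ev$ is exact. So $H^\ast(G,\sI^j\otimes Y)=H^\ast(G_\ev,\k[\godd]_j\otimes Y)$. The coefficient module has a good filtration and therefore no higher cohomology \cite[II.4]{Jan}.
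\end{proof}

\subsubsection{}\label{Ranks} In particular $H^j(M_r)=\Ext^j_G(V^{\otimes r},V^{\otimes r})$. Because of the good filtrations, the terms of $M_r$ have dimensions independent of $p$. So $M_r$ is obtained by base change from a complex of finitely generated free abelian groups, and the ranks of its differentials can only drop modulo $p$. If $H^j(M_r)$ is zero, or has the same dimension as in characteristic zero, then $d^{j-1}$ and $d^j$ therefore have the same ranks as in characteristic zero.

\subsubsection{} Let $n\ge1$ and let $Q$ be a dg $\Lambda$-module. Put
$$\overline Q=Q\otimes{\textstyle\bigwedge}(\epsilon_1,\dots,\epsilon_n),\qquad\deg\epsilon_i=2i-1,\quad d\epsilon_i=c_i.$$
This represents $Q\otimes^L_\Lambda\k$. Let $Q^\tor$ and $Q^\loc$ be the tensor products of $Q$ with the extended \v Cech complex and the \v Cech complex of $c_1,\dots,c_n$. There is a triangle $Q^\tor\to Q\to Q^\loc$.

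\begin{lemma}\label{LTop}
If $H^j(\overline Q)=0$ for $j>e$, then $H^j(Q^\tor)=0$ for $j>e-n^2$, and $H^{e-n^2}(Q^\tor)\simeq H^e(\overline Q)$.
\end{lemma}
\begin{proof}
We have $Q^\tor\simeq Q\otimes^L_\Lambda H^n_{\mathfrak m}(\Lambda)[-n]$, where $\mathfrak m=(c_1,\dots,c_n)$. The module $H^n_{\mathfrak m}(\Lambda)$ has socle $\k$ in degree $-n(n+1)$. The quotient by the socle has an exhaustive filtration by copies of $\k$ in degrees at most $-n(n+1)-2$.
\end{proof}

\subsubsection{}\label{SB} Put $\sB=\overline\sI$. This is a finite iterated extension of shifts of the trivial $G$-module. By Lemma~\ref{LRes} we have $R\Gamma(G,\sB\otimes Y)=\overline{C(Y)}$ for every bounded complex $Y$ whose terms have good filtrations over $G_\ev$.

Consider the subgroup $GL(a|a)\subset G$, for $a\le n$. Restriction of functions is a quasi-isomorphism from $\sI$ to the corresponding resolution for $GL(a|a)$. It sends $c_i$ to $c_i$ for $i\le a$ and to $0$ for $i>a$. Hence
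\begin{equation}\label{EB}
H^\ast(GL(a|a),\sB)\simeq{\textstyle\bigwedge}(\epsilon_{a+1},\dots,\epsilon_n).
\end{equation}
The top degree here is $n^2-a^2$, and the cohomology in that degree has dimension one.

\section{Cohomology supported at the origin}\label{SecTor}
In this section $m\ge n\ge1$.

\subsection{Main result}

\begin{theorem}\label{TVan}
Let $s\ge-n$ and $r\le r_p(m+s,n+s)$. Then
$$H^jK_r(M^\tor)=0\qquad\text{for}\quad j>(m+n)s+mn-r.$$
\end{theorem}

The proof is given in \S\ref{SSStrat}. We first derive the consequences that we need.

\begin{corollary}\label{CVan}
\begin{enumerate}
\item[{\rm (i)}] If $m+n\le p$, then $H^j(M^\tor)=0$ for $j>0$.
\item[{\rm (ii)}] If $m+n<p$, then $\Tor_0(H^0M^\tor)_r=0$ for $r>mn$, and $\Tor_1(H^0M^\tor)_r=0$ for $r>(m+1)(n+1)$.
\item[{\rm (iii)}] If $m+n=p+1$ and $r=mn+m+n-1$, then $r\le r_p(m+1,n+1)$. Moreover, $H^j(M^\tor_r)=0$ for $j>1$, and $H^1(M_r^\tor)\simeq H^1K_r(M^\tor)$.
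\end{enumerate}
\end{corollary}
\begin{proof}
For $s>-n$, formula~\eqref{Erp} can be rewritten as
\begin{equation}\label{Ekey}
r_p(m+s-1,n+s-1)+1=(m+n)s+mn+\min_{0\le u<n+s}\bigl((s-u)^2+(p-m-n)u\bigr).
\end{equation}
Given $r$, choose $s\ge-n$ minimal with $r\le r_p(m+s,n+s)$, and put $\delta=r-(m+n)s-mn$. By Theorem~\ref{TVan}, $H^jK_r(M^\tor)=0$ for $j>-\delta$. If $s=-n$, then $\delta=r+n^2>0$. Otherwise $\delta$ is at least the minimum in~\eqref{Ekey}.

If $m+n\le p$, then $\delta\ge0$. So (i) follows from Lemma~\ref{LNak} by induction on $r$.

Let $m+n<p$. The minimum in~\eqref{Ekey} is at least $1$ for $s\ge1$, and at least $2$ for $s\ge2$. By the definition of $\delta$, we have $\delta\ge1$ if $s\le0$ and $r>mn$, and $\delta\ge2$ if $s\le1$ and $r>(m+1)(n+1)$. Now (ii) follows from Lemma~\ref{LNak}.

Let $m+n=p+1$. The minimum in~\eqref{Ekey} is non-negative for $s\le0$, equals $-1$ for $s=1$, and equals $-2$ for $s=2$. Hence $r=mn+m+n-1$ equals $r_p(m,n)+1$, and it has $s=1$ and $\delta=-1$. All smaller degrees have $s\le0$ and $\delta\ge0$. Lemma~\ref{LNak} gives (iii).
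\end{proof}

\subsection{Reduction to Grassmannians}\label{SSStrat}

\subsubsection{}\label{SZ} Fix $r\in\mN$ and $s\ge-n$. Put $W=\k^{m+s|n+s}$ and $t=(m+n)(n+s)$. Let $S_r$ act on $K_r(X)$ through the second copy of $[r]$, which indexes the factors $V^\ast$. Consider the complex of $GL(W)$-modules
$$Z=R\Gamma\bigl(G,\;\sB\otimes(W^{\otimes r}\otimes_{\k S_r}K_r(X))\bigr)[-r].$$
The term of $W^{\otimes r}\otimes_{\k S_r}K_r(X)[-r]$ in degree $j$ is
\begin{equation}\label{Eterm}
\bigoplus_{I\subset[r],\ |I|=j}\Sym^j(W\otimes V^\ast)\otimes V^{\otimes I}\otimes W^{\otimes[r]\setminus I}.
\end{equation}
As a $G_\ev$-module, this is a sum of tensor products of symmetric and exterior powers of $V_\ev$, $V_\od$ and their duals. So it has a good filtration. By \ref{SB}, a projective direct summand $P$ of the right $\k S_r$-module $W^{\otimes r}$ therefore gives a direct summand
\begin{equation}\label{Esummand}
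P\otimes_{\k S_r}H^{j-r}K_r(\overline M)\;\subset\;H^j(Z).
\end{equation}

For $\max(0,-s)\le a\le n$, let $\Gr_a$ be the super Grassmannian of quotients of $W$ of dimension $m-a|n-a$. Its tautological subbundle $\cR$ has rank $s+a|s+a$. Its underlying variety has dimension $d_a=(m+n-2a)(s+a)$.

\begin{prop}\label{PStrat}
The complex $Z$ has a finite $GL(W)$-equivariant filtration with subquotients $Z_n,Z_{n-1},\dots,Z_{\max(0,-s)}$, starting from the subobject $Z_n$. With $t_a=t-(m-a)(n-a)$, we have
$$H^j(Z_a)=0\quad\text{for }j>t_a,\qquad H^{t_a}(Z_a)\simeq H^{d_a}(\Gr_a,\cR^{\otimes r}).$$
\end{prop}
\begin{proof}
All constructions below commute with $GL(W)$.

\emph{Step 1: strata.} Let $\mH=\Spec\Sym(W\otimes V^\ast)$ be the affine superspace of linear maps $\phi:W\to V$. On it consider the $G$-equivariant complex
$$\cP=[\,W\otimes\cO\xrightarrow{\phi}V\otimes\cO\,]^{\otimes r},$$
in degrees $0,\dots,r$. The part of $\Gamma(\mH,\cP)$ on which the centre of $G$ acts trivially is the complex~\eqref{Eterm}. The other central weights have no cohomology. So $Z$ is the equivariant cohomology $R\Gamma_G(\mH,\sB\otimes\cP)$.

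Let $S=S_{a,b}$ be the locally closed subsuperscheme on which the cokernel of $\phi$ is locally free of rank $a|b$. Order these strata compatibly with closure, starting from the closed one. This filters $Z$ by the cohomologies with support in the strata.

Locally $\phi$ has an invertible block of size $m-a|n-b$. The entries of its Schur complement cut out $S$ and are part of a system of coordinates. So $S$ is smooth, with normal bundle $\cN=(\ker\phi)^\ast\otimes\operatorname{coker}\phi$. Here $\ker\phi$ has rank $s+a|s+b$, so $\cN$ has even rank $c=a(s+a)+b(s+b)$ and superdimension $(a-b)^2$.

The local cohomology of $\cO$ along $S$ is concentrated in degree $c$. In even normal coordinates $y$ and odd normal coordinates $\theta$, it has the basis of monomials $y^{-\alpha}\theta^\beta$ with all $\alpha_i\ge1$. The annihilators of the powers of the ideal of $S$ give it an exhaustive equivariant filtration, with quotients
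$$\cF_k=(\Sym^k\cN^\ast)^\ast\otimes\Ber\cN,\qquad k\ge0.$$
The contribution of $S$ to $Z$ is thus filtered by the complexes $R\Gamma_G(S,\sB\otimes\cF_k\otimes\cP)[-c]$.

\emph{Step 2: weights.} Write $V=V'\oplus V''$ with $\dim V''=a|b$. Let $G_{V'}\subset G$ be the stabiliser of $V'$, with Levi subgroup $H=GL(V')\times GL(V'')$. Let $\mH^\circ$ be the superscheme of surjections $W\to V'$. Sending $\phi$ to its image identifies $S$ with $G\times^{G_{V'}}\mH^\circ$. Therefore
$$R\Gamma_G(S,\sB\otimes\cF_k\otimes\cP)=R\Gamma(G_{V'},\sB\otimes Y),\qquad\text{where }Y=R\Gamma(\mH^\circ,\cF_k\otimes\cP).$$

Let $\mathbb G_m\subset H$ act with weight $0$ on $V'$ and weight $1$ on $V''$. It acts trivially on $\mH^\circ$. Along $\mH^\circ$ the bundle $\cN$ has weight $1$, so $\cF_k$ has weight $k+(a-b)^2$. The complex $\cP$ has weights $\ge0$. Its part of weight zero is $[W\to V']^{\otimes r}$, which is quasi-isomorphic to $(\ker\phi)^{\otimes r}$. So $Y$ has weights $\ge0$.

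The unipotent radical of $G_{V'}$ has coordinate ring $\Sym(V''\otimes V'^\ast)$, whose augmentation ideal has positive weights. So the part of weight zero in its reduced cobar complex with coefficients in $Y$ is just the part $Y_0$ of weight zero in $Y$. By the Hochschild--Serre spectral sequence, restriction gives $R\Gamma(G_{V'},Y)\simeq R\Gamma(H,Y_0)$. Since $\sB$ is an iterated extension of shifts of $\k$, it follows that
$$R\Gamma(G_{V'},\sB\otimes Y)\simeq R\Gamma(H,\sB\otimes Y_0).$$
This vanishes unless $a=b$ and $k=0$.

\emph{Step 3: the surviving strata.} Let $a=b$, and let $Z_a$ be the contribution of $S_{a,a}$. The kernel and the cokernel of $\phi$ both have superdimension zero, so $\cF_0=\Ber\cN$ is equivariantly trivial. The map $\mH^\circ\to\Gr_a$ is a $GL(V')$-torsor, $\ker\phi$ is the pullback of $\cR$, and $GL(V'')$ acts trivially on both $\mH^\circ$ and $\ker\phi$. Taking $GL(V'')$-cohomology first, we get
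$$Z_a\simeq R\Gamma(\Gr_a,\cR^{\otimes r}\otimes\mathcal Y)[-2a(s+a)].$$
Here $\mathcal Y$ is the complex of sheaves associated with the complex of $GL(V')$-modules $R\Gamma(GL(V''),\sB)$.

The cohomology modules of the latter complex have only trivial composition factors, because $\sB$ is built from trivial modules. By~\eqref{EB}, the top cohomology sheaf of $\mathcal Y$ is therefore $\cO$, in degree $n^2-a^2$. Sheaves on $\Gr_a$ have no cohomology above degree $d_a$. It remains to note that
$$2a(s+a)+d_a+n^2-a^2=t-(m-a)(n-a).\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem~\ref{TVan}]
By Proposition~\ref{PStrat}, $H^j(Z)=0$ for $j>t$. By \ref{Facts}, every indecomposable projective is a summand of $W^{\otimes r}$. So~\eqref{Esummand} shows that $H^jK_r(\overline M)=0$ for $j>t-r$. Now apply Lemma~\ref{LTop} to $K_r(M)$, noting that $t-n^2=(m+n)s+mn$.
\end{proof}

\section{Cohomology away from the origin}\label{SecLoc}

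\subsection{Main result}

\subsubsection{}\label{SN} For $0\le k\le n$ put $J_k=\ker\Phi_{m-k|n-k}\subset A$, and put $J_{n+1}=A$. These form an increasing chain of $\sD$-submodules. Recalling that $c_0=1$, define
$$N=(\Lambda\otimes A)\Big/\sum_{k=0}^n(c_k,\dots,c_n)\otimes J_k.$$
In terms of the monomial basis $c_{\mu_1}c_{\mu_2}\cdots$ of $\Lambda$, we have
\begin{equation}\label{EN}
N^{2d}\simeq\bigoplus_{\mu\vdash d,\ \mu_1\le n}A/J_{\mu_1},\qquad N^{2d+1}=0.
\end{equation}
We call $(m,n)$ \emph{standard} if the natural map $\Lambda\otimes A\to H^\ast(M)$ induces an isomorphism $N\simeq H^\ast(M)$. For $n=0$ we have $M=E$, so $(m,0)$ is standard by \cite{dCP}.

For $n\ge1$, let $N_+$ be the quotient of $N$ by its $\Lambda$-submodule $1\otimes J_1/J_0$. Thus $N_+^0=A/J_1$, and $N_+^j=N^j$ for $j>0$.

\begin{theorem}\label{TLoc}
Let $m\ge n\ge1$ and assume that $(m-1,n-1)$ is standard. For each $j\ge0$ there is an exact sequence of $\sD$-modules
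$$0\to H^j(M^\tor)\to H^j(M)\to N_+^j\to0.$$
The composite $(\Lambda\otimes A)^j\to H^j(M)\to N^j_+$ is the canonical projection.
\end{theorem}

\subsection{Lowering the rank}

\subsubsection{} Write $V=V'\oplus U$ with $U=\k^{1|1}$. Primes will denote the objects attached to $GL(V')$. Put $\widetilde\Lambda=\Lambda'[z,z^{-1}]$ with $\deg z=2$. We make it a $\Lambda$-algebra by $c_i\mapsto c_i'+zc'_{i-1}$, where $c'_n=0$. Then $\widetilde\Lambda\simeq\Lambda[z,z^{-1}]/(\chi(z))$. So $\Spec\widetilde\Lambda\to\Spec\Lambda$ is flat, and its image is the complement of the origin.

Let $x_z$ be the odd endomorphism $\left(\begin{smallmatrix}0&1\\z&0\end{smallmatrix}\right)$ of $U$. For $g\in M_r$ and $x'\in\godd'$, take the component of $g(x'\oplus x_z)$ in the summand $X'_r$ of $X_r$. By invariance under the torus of $GL(U)$, this is homogeneous in $(x',z)$, of the same degree as $g$. We obtain a morphism of dg $\widetilde\Lambda$-modules
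$$\mathrm{res}:\;M_r\otimes_\Lambda\widetilde\Lambda\;\to\;M'_r[z,z^{-1}],$$
which is compatible with the maps from $\k S_r$.

\begin{lemma}\label{LRes2}
The morphism $\mathrm{res}$ is a quasi-isomorphism.
\end{lemma}
\begin{proof}
It is surjective, since the spanning elements~\eqref{Ewords} of $M'_r$ lift by the same formula. We show that its kernel $Q$ is acyclic.

Let $x_{(i)}$ denote the action of $x$ on the $i$th factor of $V^{\otimes r}$. Its supercommutator with the action of $x$ on $V^{\otimes r}$ is $2x_{(i)}^2$. So left and right composition with $x_{(i)}^2$ are null-homotopic, through the homotopies
$$g\mapsto\tfrac12x_{(i)}g\qquad\text{and}\qquad g\mapsto\tfrac12(-1)^{\deg g}g\,x_{(i)}.$$
These homotopies preserve $Q$, because $x'\oplus x_z$ preserves $V'$ and $U$. Put
$$\Pi=(1-z^{-1}x^2)^{\otimes r}=\prod_{i=1}^r\bigl(1-z^{-1}x_{(i)}^2\bigr).$$
Then the endomorphism $g\mapsto\Pi g\Pi$ of $Q$ is homotopic to the identity. It suffices to show that it is zero.

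The entries of $\Pi g\Pi$ lie in the ring $\k[\godd]\otimes_\Lambda\widetilde\Lambda$, which is flat over $\k[\godd]$. This ring embeds in its localisation at the discriminant of $\chi$. That localisation is \'etale over $\k[\godd]$, and hence reduced. So we only need to check vanishing at points $(x,z)$ where $z$ is a simple non-zero root of $\chi_x$.

At such a point $V=\im(x^2-z)\oplus\ker(x^2-z)$, and the second summand has dimension $1|1$. After conjugating by $G_\ev$ we may assume that $x=x'\oplus x_z$. Then $1-z^{-1}x^2$ kills $U$ and preserves $V'$. So $\Pi g\Pi$ depends only on the component of $g$ in $X'_r$, which is zero for $g\in Q$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{TLoc}]
By Lemma~\ref{LRes2} and the assumption, $H^\ast(M)\otimes_\Lambda\widetilde\Lambda$ and $N'[z,z^{-1}]$ are the same quotient of $\widetilde\Lambda\otimes A$. For $k\ge1$ we have $J_k=J'_{k-1}$ and
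$$(c_k,\dots,c_n)\widetilde\Lambda=(c'_{k-1},\dots,c'_{n-1})\widetilde\Lambda.$$
So this quotient also equals $N_+\otimes_\Lambda\widetilde\Lambda$. By faithful flatness, $H^\ast(M)$ and $N_+$ become the same quotient of $\Lambda\otimes A$ after inverting any $c_i$ with $i\ge1$. They therefore have the same \v Cech cohomology $\check H^i$. We get a spectral sequence with finitely many columns,
$$E_2^{i,j}=\check H^i(N_+)^j\;\Rightarrow\;H^{i+j}(M^\loc).$$

The images of the $\Lambda\otimes J_{k+1}$ filter $N_+$, with quotients $\k[c_1,\dots,c_k]\otimes J_{k+1}/J_k$ for $1\le k\le n$. The local cohomology of such a quotient lies in cohomological degree $k$ and in internal degrees at most $-k(k+1)$. Hence $H^i_{\mathfrak m}(N_+)^j=0$ for $i+j\ge0$, and $H^0_{\mathfrak m}(N_+)=0$. In the range $i+j\ge-1$ we thus have $E_2^{0,j}=N_+^j$, and $E_2^{i,j}=0$ for $i>0$.

It follows that $H^{-1}(M^\loc)=0$ and that $H^j(M^\loc)=N_+^j$ for $j\ge0$. The latter space is spanned by the image of $\Lambda\otimes A$, so $H^j(M)$ surjects onto it. The long exact sequence of the triangle $M^\tor\to M\to M^\loc$ gives the result.
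\end{proof}

\section{The fundamental theorems}\label{SecFund}

\subsection{Surjectivity}\label{SSFFT}

\begin{theorem}\label{TStd}
If $m+n<p$, then $(m,n)$ is standard. In particular, $\Phi^{(r)}_{m|n}$ is surjective for all $r$.
\end{theorem}
\begin{proof}
We use induction on $n$. The case $n=0$ was noted in \ref{SN}. Let $n\ge1$. By Theorem~\ref{TLoc} and Corollary~\ref{CVan}(i), we have $H^j(M)=N^j$ for $j>0$. There is also an exact sequence
\begin{equation}\label{ESES}
0\to H^0(M^\tor)\to E\to A/J_1\to0,
\end{equation}
which shows that $E=\im\Phi_{m|n}+H^0(M^\tor)$.

It remains to prove that $E_r=\im\Phi^{(r)}_{m|n}$, which we do by induction on $r$. For $r\le r_p(m,n)=mn+m+n$ this is Lemma~\ref{LEasy}(i). For larger $r$, Corollary~\ref{CVan}(ii) shows that $H^0(M_r^\tor)$ lies in the span of the elements $\sigma(f\otimes1)\tau$, with $\sigma,\tau\in S_r$ and $f\in E_{r-1}$. These are in $\im\Phi^{(r)}_{m|n}$ by induction.
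\end{proof}

\begin{proof}[Proof of Theorem~\ref{TA}]
The three conditions are sufficient by \cite{dCP}, Theorem~\ref{TStd} and Lemma~\ref{LEasy}(i), respectively. Suppose that $mn\ne0$ and $m+n\ge p$. Taking $u=1$ in~\eqref{Erp} gives $r_p(m,n)+1\le mn+m+n$. So $\Phi^{(r)}_{m|n}$ is not surjective for $r=r_p(m,n)+1$, by \cite[Theorem~B(i)]{CEKO}. By Lemma~\ref{LEasy}(ii), it is not surjective for any larger $r$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{TC}]
If $n=0$, then $H^j(M)=N^j$ for all $j$. If $n\ge1$, then $(m-1,n-1)$ is standard, so Theorem~\ref{TLoc} and Corollary~\ref{CVan}(i) give $H^j(M)=N^j$ for $j>0$. By~\eqref{EN}, this proves (ii). In particular $H^1(M_r)=0$, and (i) follows from \ref{Ranks}.
\end{proof}

\subsection{The kernel}\label{SSSFT}
Here $m+n<p$ and $r_0=(m+1)(n+1)$.

\begin{lemma}\label{LGen}
For $r\ge r_0$, the ideal $\ker\Phi^{(r)}_{m|n}$ is generated by $\ker\Phi^{(r_0)}_{m|n}$.
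\end{lemma}
\begin{proof}
We must show that $\Tor_0(J_0)_r=0$ for $r>r_0$. Since $E=A/J_0$ and $K_r(A)$ is exact, we have $\Tor_0(J_0)_r\simeq\Tor_1(E)_r$. For $n=0$ the claim is the classical second fundamental theorem \cite{dCP}.

For $n\ge1$, apply $\Tor_1(-)_r$ to~\eqref{ESES}. The term on the left vanishes by Corollary~\ref{CVan}(ii). The term on the right vanishes by induction, since $A/J_1$ is the module $E$ for $GL(m-1|n-1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{TB}]
By Lemma~\ref{LGen} we may take $r=r_0$. Let $J\subset\k S_r$ be the kernel and let $\rho=((n+1)^{m+1})$. In characteristic zero the kernel is the block of $\rho$, by \cite{BR}. By Theorems~\ref{TA} and~\ref{TC}, $J$ has the same dimension as that block. Hence $J$ is the reduction modulo $p$ of the intersection of that block with the integral group ring. In particular, it contains the non-zero elements $\sa\sb$ and $\sb\sa$.

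The largest hook length of $\rho$ is $m+n+1$, and it occurs once. If $m+n+1<p$, then $\rho$ is a $p$-core. In that case $J$ is a simple block, so any non-zero element generates it.

Let $m+n+1=p$. Then $\rho$ lies in a block of weight one, whose Brauer tree is a line with no exceptional vertex. The Specht module $S^\rho$ is indecomposable \cite[Corollary~13.18]{Ja}. It has at most two composition factors, each with multiplicity one. Every indecomposable module with the same composition factors is isomorphic to $S^\rho$ or to its dual.

For a primitive idempotent $e$, the module $Je$ is zero or has the same composition factors as $S^\rho$. In the latter case it is indecomposable, because $\k S_re$ has a simple socle. So $J$ is a sum of left ideals isomorphic to
$$S^\rho\simeq\k S_r\sb\sa\qquad\text{or}\qquad(S^\rho)^\ast\simeq\k S_r\sa\sb;$$
see \cite[Theorem~8.15]{Ja} for the second isomorphism. As $\k S_r$ is self-injective, an isomorphism between left ideals is right multiplication by an element of $\k S_r$. Hence $\sa\sb$ and $\sb\sa$ generate $J$.
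\end{proof}

\section{Dependence on the characteristic}\label{SecJump}
In this section $m\ge n\ge2$, $m+n=p+1$ and $r=mn+m+n-1$. We use the notation of \ref{SZ} with $s=1$, so $W=\k^{m+1|n+1}$ and $t=(m+n)(n+1)$.

\subsection{Result}

\begin{prop}\label{PNonzero}
We have $H^{t-r}K_r(\overline M)\ne0$.
\end{prop}

\begin{proof}[Proof of Theorem~\ref{TD}]
We have $t-r-n^2=1$. So Proposition~\ref{PNonzero}, Lemma~\ref{LTop} and Corollary~\ref{CVan}(iii) give $H^1(M^\tor_r)\ne0$ and $H^2(M_r^\tor)=0$. The pair $(m-1,n-1)$ is standard by Theorem~\ref{TStd}. Theorem~\ref{TLoc} therefore gives
$$H^1(M_r)\ne0,\qquad H^2(M_r)\simeq\im\Phi^{(r)}_{m-1|n-1}.$$

In characteristic zero, $H^0(M_r)$ has dimension $r!$, since $r\le mn+m+n$. By Theorem~\ref{TC}(ii), in characteristic zero $H^1(M_r)$ vanishes and $H^2(M_r)$ is given by the same formula as above. By Theorems~\ref{TA} and~\ref{TC}(i) for $GL(m-1|n-1)$, the dimension of $H^2(M_r)$ is thus the same in characteristics $p$ and zero. By \ref{Ranks}, so is the rank of $d^1$, and hence so is $\dim H^0(M_r)-\dim H^1(M_r)$. We conclude that
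$$\dim E_r=r!+\dim H^1(M_r)>r!.\qedhere$$
\end{proof}

\subsection{Two simple modules}

\subsubsection{} For a $p$-restricted partition $\gamma$ of $r$, let $L(\gamma|0)$ be the simple polynomial $GL(r|r)$-module of highest weight $(\gamma|0)$. It is a quotient of $(\k^{r|r})^{\otimes r}$; see \cite[\S2.2]{CEKO}. For a coordinate subspace $U\subset\k^{r|r}$, let $L_\gamma(U)$ be the sum of the weight spaces of $L(\gamma|0)$ whose weights are supported on $U$. This is a quotient of $U^{\otimes r}$, and it is zero or a simple $GL(U)$-module.

We use the $p$-restricted partitions of $r$
$$\alpha=(m^{n+1},1^{n-1}),\qquad\beta=(n^{m+1},1^{m-1}).$$
By \cite[Example~2.4.2]{CEKO}, where $\beta$ appears as $\alpha_{(n,n)}$, we have
\begin{equation}\label{Evanish}
L_\beta(\k^{m|n})=0.
\end{equation}

\begin{lemma}\label{LBer}
Let $U=\k^{n+1|n+1}$. Then $L_\beta(U)$ has highest weight
$$\omega=(n^{n+1}\,|\,m-1,(m-n)^n),$$
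and $L_\beta(U)\simeq L_\alpha(U)\otimes\Ber(U)^{n-m}$.
\end{lemma}
\begin{proof}
We use odd reflections \cite[Lemma~4.2]{BK}. When an odd index is moved in front of an even one, the highest weight is unchanged if the sum of the two coordinates is divisible by $p$. Otherwise one unit passes from the even coordinate to the odd one. We move the first $n+1$ odd indices, one after another, to just behind the first $n+1$ even indices.

For $\alpha$, the first odd index collects the $n-1$ rows of length one. The result is $(m^{n+1}|n-1,0^n)$.

For $\beta$, the first odd index collects the $m-1$ rows of length one. It takes nothing from the $m-n$ rows of length $n$ that it then passes, since $n+(m-1)=p$. Each of the next $n$ odd indices takes one unit from each of those rows, since the sums that occur lie between $1$ and $m-1$. The result is $\omega$.

Both weights are supported on $U$, so they are the highest weights of $L_\alpha(U)$ and $L_\beta(U)$. Their difference is the weight of $\Ber(U)^{m-n}$.
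\end{proof}

\subsection{Proof of Proposition~\ref{PNonzero}}
Let $U_a=\k^{a+1|a+1}\subset W$, with stabiliser $Q_a\subset GL(W)$. Then $\Gr_a=GL(W)/Q_a$, and $U_a$ is the fibre of $\cR$ at the base point. The dualising sheaf of $\Gr_a$ is the Berezinian of its cotangent bundle $\cR\otimes(W/\cR)^\ast$; see \cite[\S3]{BHP}. This is $(\Ber\cR)^{m-n}$, since $\cR$ and $W/\cR$ have superdimensions $0$ and $m-n$. Proposition~\ref{PStrat}, Serre duality and Frobenius reciprocity give
\begin{equation}\label{ESerre}
\Hom_{GL(W)}\bigl(H^{t_a}(Z_a),L_\beta(W)\bigr)\simeq\Hom_{Q_a}\bigl(U_a^{\otimes r}\otimes\Ber(U_a)^{n-m},L_\beta(W)\bigr).
\end{equation}
For $a=n$, the right-hand side contains the non-zero map
$$U_n^{\otimes r}\otimes\Ber(U_n)^{n-m}\twoheadrightarrow L_\alpha(U_n)\otimes\Ber(U_n)^{n-m}\simeq L_\beta(U_n)\subset L_\beta(W)$$
provided by Lemma~\ref{LBer}. So there is a surjection $H^t(Z_n)\twoheadrightarrow L_\beta(W)$.

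We claim that it factors through $H^t(Z)$. If $m>n$, then $t_a\le t-2$ for all $a<n$, and so $H^t(Z)=H^t(Z_n)$. If $m=n$, then $t_{n-1}=t-1$ and $t_a\le t-4$ for $a<n-1$. In that case $H^t(Z)$ is the cokernel of a $GL(W)$-morphism $H^{t-1}(Z_{n-1})\to H^t(Z_n)$. The right-hand side of~\eqref{ESerre} vanishes for $a=n-1$, because by~\eqref{Evanish} the modules $U_{n-1}^{\otimes r}$ and $L_\beta(W)$ have no weight in common. This proves the claim.

It follows that $H^t(Z)$ has a non-zero $\omega$-weight space. All entries of $\omega$ are less than $p$. So the $\omega$-weight space $P$ of $W^{\otimes r}$ is induced from a subgroup of $S_r$ of order prime to $p$, and is therefore projective. As in~\eqref{Esummand}, the $\omega$-weight space of $H^t(Z)$ is $P\otimes_{\k S_r}H^{t-r}K_r(\overline M)$. Hence $H^{t-r}K_r(\overline M)\ne0$.\qed

\section{Concluding remarks}\label{SecFurther}

\subsection{Growth}
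It is observed in \cite[\S2.3]{Co} that the limit of $(\dim\im\Phi^{(r)}_{m|n})^{1/2r}$ is $m+n$ in characteristic zero, and that it might be smaller in characteristic $p$. By Theorems~\ref{TA} and~\ref{TC}, it equals $m+n$ whenever $m+n<p$.

\subsection{What remains open}
Theorem~\ref{TA} covers all values of the parameters, but the other theorems do not. We have not found generators of the kernel when $mn\ne0$ and $m+n\ge p$. Theorems~\ref{TC} and~\ref{TD} show that $m+n\le p$ is the best bound on $m+n$ under which the dimension of the endomorphism algebra always agrees with that in characteristic zero. We have not decided which individual pairs with $m+n>p+1$ have this property, nor whether $GL(p|1)$ has it.

\end{document}
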